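\documentclass[secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Rotating Kiselev Black Holes in $f(R,T)$ Gravity with the Exact
Equation of State and Two Regular Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating Kiselev metrics in current use come from the Newman--Janis
algorithm. Apart from Kerr and Kerr--Newman, they do not solve the field
equations with the fluid that defines them. We prove that true rotating
solutions exist in $f(R,T)=R+2\gamma T$ gravity whenever the exponent $d$ of
the seed is negative and different from $-2$. In general relativity this is the
whole quintessence and phantom range $w<-1/3$, $w\neq-1$. For every seed with an
event horizon and a cosmological horizon, outside a countable set of ratios of
their radii, and for all sufficiently small spins, we obtain a solution with
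exactly $p_r=-\rho$ and $p_t=(3w+1)\rho/2$. It is regular on the axis, extends
through both horizons, and is a convergent power series in the spin. The fluid
need not be dilute, and the first-order term can be chosen to be that of the
Newman--Janis metric. The stationary equations contain a wave operator, so
regularity on two horizons leads to small divisors. We remove them by adjusting
the differential rotation of the fluid near the cosmological horizon. We also
show that differential rotation is necessary: a circular two-horizon solution
whose fluid is made of string worldsheets is static.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

In $f(R,T)$ gravity the Lagrangian depends on the curvature scalar and on the
trace of the energy-momentum tensor \cite{Harko}. Black holes surrounded by
matter are therefore a natural place to study the theory. The standard model of
such matter is Kiselev's fluid \cite{Kiselev}, an anisotropic medium
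\cite{Visser} with radial pressure $-\rho$ and mean pressure $w\rho$. Santos
\emph{et al.} \cite{Santos} found its spherical black holes in $f(R,T)$ gravity.
Since observed black holes spin, Ghosh, Islam and Maharaj \cite{GIM} applied the
revised Newman--Janis algorithm to these solutions and studied the horizons and
Komar charges of the resulting metric. The same algorithm underlies the rotating
quintessence black holes of general relativity \cite{Ghosh,Toshmatov} and their
recent extensions \cite{Oliveira}.

The algorithm does not preserve the matter, as Ref.~\cite{GIM} anticipates.
Beltracchi and Gondolo \cite{BG} determined the one family of G\"urses--G\"ursey
metrics \cite{GG} that keeps an equation of state under rotation. A general
Kiselev seed is not in it. Beltracchi \cite{Beltracchi} then adapted Hartle's
second-order expansion \cite{Hartle} to sources of this algebraic type and
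applied it to a string cloud. More recently, Kim and Lee \cite{KimLee} studied
separable rotating metrics with anisotropic sources, and Pantig and \"Ovg\"un
\cite{Pantig} formulated the repair of a Newman--Janis metric, at leading order
in the spin, as a linear solvability problem. These works leave open whether a
black hole in Kiselev quintessence can rotate at all.

The quintessence range has a difficulty of its own. The exterior ends at a
cosmological horizon, and the negative tangential pressure makes one of the
stationary equations a wave equation in $(r,\theta)$. Regularity on both
horizons then resembles the Dirichlet problem for a vibrating string, which has
small divisors \cite{Bourgin}. A solution to any finite order in the spin is
therefore no guarantee of an actual solution.

We prove that actual solutions exist (Theorem~\ref{t1}). The equation of state
leaves the rotation law of the fluid free, and we use this freedom to cancel the
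obstruction in every high angular mode. Two tools are borrowed: norms with a
shrinking radius of analyticity, from the abstract Cauchy--Kovalevskaya theorem
\cite{Nirenberg}, and the rescaling method for a priori estimates \cite{Simon}.

Section~\ref{s2} recalls the field equations and the seed. Section~\ref{s3}
constructs the rotating black holes and examines their horizons.
Section~\ref{s4} gives their angular momentum, and Section~\ref{s5} shows that
the fluid must rotate differentially. We conclude in Section~\ref{s6}.

\section{Black Hole Solution}\label{s2}

We use signature $(-+++)$. The Kiselev fluid is
\begin{equation}\label{fluid}
T_{\mu\nu}=p_t\,g_{\mu\nu}+(\rho+p_t)(U_\mu U_\nu-N_\mu N_\nu),\qquad
p_t=\tfrac12(3w+1)\rho ,
\end{equation}
where $U$ is timelike, $N$ is spacelike, the pair is orthonormal, and $w$ is
constant. For $f=R+2\gamma T$, with the matter Lagrangian of
Refs.~\cite{Santos,GIM}, the field equations are
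$G_{\mu\nu}=(8\pi+2\gamma)T_{\mu\nu}-\gamma(1-w)\rho\,g_{\mu\nu}$. Assume
$8\pi+\gamma(3-w)\ne0$. Inserting (\ref{fluid}) gives, without any symmetry,
\begin{equation}\label{field}
G_{\mu\nu}=\mu\left[k\,g_{\mu\nu}+(1+k)(U_\mu U_\nu-N_\mu N_\nu)\right],
\end{equation}
\begin{equation}
\mu=[8\pi+\gamma(3-w)]\rho,\qquad
2k=d=\frac{8[\gamma w+\pi(3w+1)]}{8\pi+\gamma(3-w)} .
\end{equation}
So $G^\mu{}_\nu$ must equal $-\mu$ on a timelike plane and $k\mu$ on the
orthogonal plane. The absorption of $\gamma$ into the matter is an instance of
the observation in Ref.~\cite{Fisher}.

The spherical solution \cite{Santos} is $-F dt^2+dr^2/F+r^2d\Omega^2$, with
\begin{equation}\label{seed}
F=1-\frac{2M}{r}+\frac{K}{r^{d}},\qquad \mu_0=\frac{(d-1)K}{r^{d+2}} .
\end{equation}
Throughout we take
\begin{equation}\label{range}
d<0,\qquad d\neq-2 .
\end{equation}
The excluded value is a cosmological constant and occurs when
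$(1+w)(\gamma+4\pi)=0$. For $\gamma=0$, condition (\ref{range}) means $w<-1/3$,
$w\ne-1$. It also holds for $w=-2/3$ with $\gamma>-3\pi/2$, and for $w=-4/3$
with $\gamma>-24\pi/13$.

Positive $\mu_0$ requires $K<0$, and then $rF$ is strictly concave. Every pair
$0<r_+<r_c$ is the set of zeros of $F$ for exactly one $(M,K)$, with $M>0>K$.
Both zeros are simple. They are the event horizon and the cosmological horizon,
and $r_h$ will denote either one. Up to scale, the seeds are labelled by
\begin{equation}
\eta=\frac{r_c-r_+}{r_c+r_+}\in(0,1).
\end{equation}

\section{Rotating Black Hole}\label{s3}

Put $x=\cos\theta$ and $q=1-x^2$. The metric of Ref.~\cite{GIM} is the
G\"urses--G\"ursey metric with mass function $M-Kr^{1-d}/2$. By Eq.~(4.2) of
Ref.~\cite{BG}, its density and transverse pressure are
\begin{equation}\label{NJ}
\mu=\frac{(d-1)K\,r^{2-d}}{(r^2+a^2x^2)^2},\qquad
\mu\left[k+(k-1)\frac{a^2x^2}{r^2}\right].
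\end{equation}
For $a\neq0$ it therefore violates (\ref{field}) at order $a^2$, unless it is
Kerr or Kerr--Newman. We use instead the ansatz
\begin{equation}\label{metric}
ds^2=-Fe^{2\nu}dt^2+\frac{e^{2\lambda}}{F}dr^2
+r^2e^{2\psi}\left[\frac{dx^2}{q}+q\,(d\phi-\omega\,dt)^2\right],
\end{equation}
where $\nu,\lambda,\psi,\omega$ depend on $r$ and $x$ and are even in $x$. A
prime denotes $\partial_r$.

The first-order frame dragging $a\,\omega_0(r)$ will be prescribed. We define
\begin{equation}\label{law}
\mathcal J_0=-(r^4\omega_0')',\qquad
\vartheta=\frac{\mathcal J_0}{2(1+k)\mu_0r^2},\qquad
\Omega_0=\omega_0+\frac{F\vartheta}{r^2}.
\end{equation}
As shown below, $a\Omega_0$ is the first-order angular velocity of the fluid.
The Newman--Janis metric has
\begin{equation}\label{NJlaw}
\omega_0=(1-F)/r^2,\qquad \vartheta=1,\qquad \Omega_0=1/r^2 .
\end{equation}

\begin{theorem}\label{t1}
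For each $d$ satisfying (\ref{range}) there is a countable set
$\mathcal E_d\subset(0,1)$ with the following property. Take a seed with
$\eta\notin\mathcal E_d$, a compact interval $I\subset(0,\infty)$ with $r_+$ and
$r_c$ in its interior, an integer $l\ge2$, and a smooth $\omega_0$ on $I$ with
$\Omega_0'(r_c)\neq0$, for example (\ref{NJlaw}). Then for all sufficiently
small $|a|$ there is a metric (\ref{metric}) on $r\in I$, $|x|\le1$, that solves
(\ref{field}) exactly, with $\mu>0$. It is regular on the axis and of class
$C^l$ across $r=r_+$ and $r=r_c$. These surfaces are nondegenerate Killing
horizons with angular velocities $a\omega_0(r_+)$ and $a\omega_0(r_c)$. The
metric functions are convergent power series in $a$, with
$\nu,\lambda,\psi=O(a^2)$ and $\omega=a\omega_0+O(a^3)$.
\end{theorem}

The rest of this section is the proof.

\subsection{Field equations}

Write
\[
s=\nu+\lambda,\quad m=\nu-\lambda,\quad S=r^2e^{2\psi},\quad h=\frac1r+\psi',
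\quad \mathcal D=\partial_xq\,\partial_x,\quad
v_1^2=\frac{qSe^{-2s}\omega'^2}{4},\quad
v_2^2=\frac{q^2e^{-2\nu}\omega_x^2}{4F}.
\]
In the orthonormal frame along
$(\partial_t+\omega\partial_\phi,\partial_r,\partial_x,\partial_\phi)$, the
Einstein tensor has a $(0,3)$ block and a $(1,2)$ block, given by
\begin{align}
G_{11}&=e^{-2\lambda}h\,(Fh+F'+2F\nu')
+S^{-1}[\mathcal D(\nu+\psi)+q\nu_x^2-1]+v_1^2-v_2^2,\nonumber\\
G_{22}&=e^{-2\lambda}\left[\tfrac12F''+F(\nu''+\nu'm'+h'+h^2)
+\tfrac12F'(3\nu'-\lambda')+h(F'+Fm')\right]\nonumber\\
&\quad+S^{-1}[q\nu_x\lambda_x+(q\psi_x-x)s_x]-v_1^2+v_2^2,\nonumber\\
G_{00}+G_{11}&=-2Fe^{-2\lambda}(h'+h^2-hs')
+S^{-1}(\mathcal Dm+q\,m_xs_x)-2v_2^2,\label{G}\\
G_{33}-G_{22}&=qS^{-1}(s_{xx}+\nu_x^2+\lambda_x^2-2\psi_xs_x)-2v_1^2-4v_2^2,
\nonumber\\
G_{12}^2&=qFe^{-2\lambda}S^{-1}\mathcal G^2,\qquad
G_{03}^2=\tfrac14qFe^{-2\lambda}S^{-3}\mathcal J^2,\nonumber
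\end{align}
where
\begin{align}
\mathcal G&=(\nu+\psi)'_x+\Big(\nu'+\frac{F'}{2F}\Big)m_x-hs_x
-\frac{qSe^{-2\nu}\omega'\omega_x}{2F},\\
\mathcal J&=-(S^2e^{-s}\omega')'-\frac{1}{qF}\,
\partial_x\!\left(q^2Se^{-m}\omega_x\right).\label{J}
\end{align}
These formulas also hold where $F<0$ if the components are read as mixed ones.
That is, $G_{00}$, $G_{12}^2$ and $G_{03}^2$ stand for $-G^0{}_0$,
$G^1{}_2G^2{}_1$ and $-G^0{}_3G^3{}_0$.

On the seed, $(1+k)G_{11}=-(1+k)\mu_0\neq0$. Near the seed we can therefore
define $\delta$ and $\epsilon$ as the small roots of
\begin{equation}\label{roots}
\delta\,[k\delta-(1+k)G_{11}]=G_{12}^2,\qquad
\epsilon\,[(1+k)\mu+\epsilon]=G_{03}^2,\qquad\text{with }\mu=\delta-G_{11}.
\end{equation}
Consider the three equations
\begin{align}
E_1&\equiv G_{00}+G_{11}-\epsilon-\delta=0,\nonumber\\
E_2&\equiv G_{33}-G_{22}-\epsilon-\delta=0,\label{E}\\
E_3&\equiv G_{22}+kG_{11}-(k-1)\delta=0 .\nonumber
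\end{align}
They give $G_{00}=\mu+\epsilon$, $G_{33}=k\mu+\epsilon$, $G_{11}=\delta-\mu$ and
$G_{22}=k\mu-\delta$. By (\ref{roots}), each block then has trace $(k-1)\mu$ and
determinant $-k\mu^2$, so its eigenvalues are $-\mu$ and $k\mu$. This is the
algebraic form (\ref{field}). No further equation is needed, because the
equations of motion of the fluid are the Bianchi identities.

There are three equations for four functions. We close the system by prescribing
$\mathcal J$:
\begin{equation}\label{E0}
E_0\equiv a(\mathcal J_0+j)-\mathcal J=0,\qquad
j=\sum_{n\ge n_0,\ n\ \mathrm{even}}c_n\,
\varphi\!\left(\frac{n^2(r-r_c)}{r_c^2F'(r_c)}\right)x^{n-2}.
\end{equation}
Here $\varphi$ is smooth, equals $e^{-z}$ for $z\ge0$, and vanishes for
$z\le-1$. The integer $n_0\ge4$ is fixed in Lemma~\ref{high}, and the constants
$c_n$ are additional unknowns. In $\epsilon$ we always use the prescribed value
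$a(\mathcal J_0+j)$ of $\mathcal J$.

\subsection{Function spaces}

Let $\beta=1+\sqrt{|k|}$. Define $\sigma\ge0$ on $I$ by $\sigma(r_+)=0$ and
\begin{equation}
r\sqrt{|F|}\,\sigma'=-\beta\ \ (r<r_+),\qquad
\tfrac12\ \ (r_+<r<r_c),\qquad \beta\ \ (r>r_c).
\end{equation}
Put $\langle n\rangle=1+n$ and $b_n=1+\langle n\rangle\sqrt{|F|}$. Let
$C^l[A,B]$ be the space of series $y=\sum_{n\ge0}y_n(r)x^n$ with finite norm
\begin{equation}\label{norm}
\|y\|=\sum_nX^n\max_{i\le l}\sup_I\;e^{-n\sigma}\langle n\rangle^Ab_n^B
\left(\frac{b_n}{\langle n\rangle^2}\right)^{i}|\partial_r^iy_n| .
\end{equation}
The constant $X>e^{\max\sigma}$ is fixed later. Such series are $C^l$ in $r$ and
analytic on a neighbourhood of $|x|\le1$. We need four rules.
\begin{enumerate}
\item[(a)] $C^l[A,B]\subset C^l[A',B']$ if $A'\le A$ and $A'+B'\le A+B$, because
$1\le b_n\le C\langle n\rangle$.
\item[(b)] $C^l[A,B]$ is a Banach algebra if $A,B\ge0$. Indeed
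$\langle n\rangle$ and $b_n$ are submultiplicative, and
$b_n/\langle n\rangle^2$ decreases with $n$.
\item[(c)] $\partial_x$ maps $C^l[A,B]$ to $C^l[A-1,B]$, and $\partial_r$ maps
$C^{l+1}[A,B]$ to $C^l[A-2,B+1]$. Multiplication by $F$ maps $C^l[A,B]$ to
$C^l[A+2,B-2]$.
\item[(d)] If $y\in C^{l+1}[A,B]$ vanishes on both horizons, then
$y/F\in C^l[A-2,B+2]$. Within $\langle n\rangle^{-2}$ of a horizon, write
$y_n/(r-r_h)$ as an average of $y_n'$. Elsewhere use
$|F|^{-1}\le C\langle n\rangle^2/b_n^2$.
\end{enumerate}

Now replace $(\nu,s,\psi)$ by $a^2(\nu,s,\psi)$ in the equations, and set
$\omega=a(\omega_0+\varpi)$. The unknown $y=(\nu,s,\psi,\varpi,j)$ lies in the
Banach space $\mathcal Y$ of even functions with
\begin{equation}
\nu,s\in C^{l+1}[4,0],\quad (F\nu')'\in C^l[2,0],\quad
\psi,\varpi\in C^{l+2}[4,0],\quad j\in C^{l+1}[0,2].
\end{equation}
We require $j$ to have the form (\ref{E0}), and we impose
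\begin{equation}\label{bc}
\varpi(r_h,x)=m_x(r_h,x)=0,\qquad s_0=0,\qquad \psi_0(r_h)=0,\qquad
\psi_n(r_+)=0\quad(n\ge n_0).
\end{equation}
The equations become $\Phi(a^2,y)=0$, where
\begin{equation}
\Phi=\left(\frac{E_0}{a},\frac{E_1}{a^2F},\frac{E_2}{a^2q},\frac{E_3}{a^2}\right)
\in\mathcal Z=C^l[0,2]\times C^l[0,2]\times C^{l+1}[2,0]\times C^l[2,0].
\end{equation}
For $\varpi$, $j$ and the components $\Phi_0$, $\Phi_2$, we use the equivalent
norm of $x^2$ times the function.

We check that $\Phi$ is analytic for bounded $y$ and small $a$. Rules (a)--(d),
applied term by term, give
\[
G_{11},\ F\mathcal J^2\in C^{l+1}[2,0],\qquad
\mathcal G\in C^l[1,1],\qquad (F\mathcal G)'\in C^l[0,1],\qquad
v_2^2/F\in C^{l+1}[1,2],
\]
with the prescribed $\mathcal J$. Since
$(F\mathcal G^2)'=2\mathcal G(F\mathcal G)'-F'\mathcal G^2\in C^l[0,1]$, we also
have $F\mathcal G^2\in C^{l+1}[2,0]$. By (\ref{roots}), $\delta/G_{12}^2$ and
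$\epsilon/G_{03}^2$ are convergent power series in $G_{11}+\mu_0$, $G_{12}^2$
and $G_{03}^2$. Hence $\epsilon+\delta$ contains the factor $qF$, and
\[
\delta,\ (\epsilon+\delta)/q\in C^{l+1}[2,0],\qquad
(\epsilon+\delta)/F\in C^l[0,2].
\]
Each remaining term of (\ref{G}) and (\ref{J}) lies in the required space
directly by (a)--(d). The $E_i$ vanish at $a=0$, with $E_0$ odd in $a$ and the
others even. So $\Phi$ is analytic in $(a^2,y)$.

\subsection{Linearized equations}

Since $\delta=O(a^4)$,
\begin{equation}\label{Phi0}
\Phi(0,y)=\Phi(0,0)+\mathcal Ly+Q(\varpi,j),
\end{equation}
where $\mathcal L$ is linear and $Q$ is quadratic. For even $n$, let
\emph{block} $n$ consist of the coefficients of $x^n$ in
$\nu,s,\psi,\Phi_1,\Phi_3$ and of $x^{n-2}$ in $\varpi,j,\Phi_0,\Phi_2$. Then
$\mathcal L=\mathcal L_{\rm d}+\mathcal L_-$, where $\mathcal L_{\rm d}$
preserves each block and $\mathcal L_-$ maps block $n$ to block $n-2$. With
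$L=n(n+1)$ and the index $n$ suppressed, the components of $\mathcal L_{\rm d}$
are
\begin{align}
Z_0&=(r^4\varpi')'-\frac{(n-2)(n+1)r^2\varpi}{F}+j,\label{B0}\\
Z_1&=-\frac{2(r\psi)''}{r}+\frac{2s'}{r}-\frac{Lm}{r^2F}
+\frac{\vartheta j}{r^4},\label{B1}\\
Z_2&=\frac{n(n-1)s}{r^2}-r^2\omega_0'\varpi'-\frac{\vartheta Fj}{r^4},
\label{B2}\\
Z_3&=F(\nu+\psi)''+F'\left[2\nu'+(1+k)\psi'-\tfrac12s'\right]
-\frac{kL(\nu+\psi)}{r^2}+\frac{1-k}{2}r^2\omega_0'\varpi'\nonumber\\
&\quad+\frac Fr\left[2(1+k)(\nu+\psi)'-s'\right]
+\frac{2k(\psi-\lambda)-ns}{r^2}.\label{B3}
\end{align}
The nonzero components of $\mathcal L_-$ are
\[
\frac{r^2\varpi_{xx}}{F}\ \text{ in }\Phi_0,\qquad
\frac{m_{xx}}{r^2F}-\frac{\vartheta j}{r^4}\ \text{ in }\Phi_1,\qquad
\frac{k(\nu+\psi)_{xx}}{r^2}+\frac{k-1}{2}r^2\omega_0'\varpi'\ \text{ in }\Phi_3 .
\]
By (c) and (d), $\|\mathcal L_-\|\le C/X^2$, with $C$ independent of $X$. The
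factor $X^n$ cancels within a block, so bounds on $\mathcal L_{\rm d}^{-1}$ do
not depend on $X$.

\begin{lemma}\label{low}
Block $0$ is invertible. For $n\ge2$, set $j=0$ and omit the last condition in
(\ref{bc}). Then block $n$ is Fredholm of index zero. It is invertible unless
$\eta$ belongs to a discrete subset of $(0,1)$ that depends only on $d$ and $n$.
\end{lemma}

\begin{proof}
For $n=0$, Eq.~(\ref{B1}) determines $\psi$ from its values on the horizons.
Then (\ref{B3}) prescribes $[r^{2k}(rF\nu)']'$. The function $rF\nu$ vanishes on
both horizons, so it is uniquely determined, and it is $C^{l+2}$.

Let $n\ge2$. Near each horizon, (\ref{B0}) has a one-parameter family of regular
solutions that vanish there, labelled by $\varpi'(r_h)$. The homogeneous
equation has no nonzero solution vanishing on both horizons, as one sees by
multiplying by $\varpi$ and integrating between them. So (\ref{B0}) determines
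$\varpi$, and (\ref{B2}) determines $s$.

Use (\ref{B1}) to eliminate $F\psi''$ from (\ref{B3}). The result is
$(F^2\nu')'=F\,\mathcal R$, where $\mathcal R$ is linear in
$F\nu',\nu,\psi,\psi'$ and known $C^l$ functions. Thus
\begin{equation}\label{volterra}
\nu'=\frac1{F^2}\int_{r_h}^rF\,\mathcal R\,dr,\qquad
\frac mF=\frac1F\int_{r_h}^r(2\nu'-s')\,dr .
\end{equation}
Both averaging operators preserve $C^i$ for every $i$. Substitute
(\ref{volterra}) into the integral of (\ref{B1}). The resulting map is a
contraction on a short interval, so there is exactly one regular local solution
for each $\psi(r_h),\psi'(r_h)$. Matching the two families between the horizons
gives four linear equations in four unknowns. The index is therefore zero.

An element of the kernel has $\varpi=s=0$ and $\nu=-rFu''/L$, where $u=r\psi$.
Choose units in which $r=1+\eta\zeta$, with the horizons at $\zeta=\pm1$, and
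write $F=\eta^2P$. Then $P/(1-\zeta^2)$ is positive and analytic in
$(\zeta,\eta)$ for $|\zeta|\le1$, $|\eta|<1$, and it equals $-k$ at $\eta=0$.
Equation (\ref{B3}) becomes
\begin{equation}\label{master}
\Big(\partial_\zeta^2+\frac{2k\eta}{r}\partial_\zeta\Big)(r^2P^2u_{\zeta\zeta})
=L\Big[(1+k)Pu_{\zeta\zeta}
+\big((1+k)rP_\zeta+2k\eta P\big)\Big(\frac ur\Big)_\zeta
+\frac{k(2-L)u}{r^2}\Big].
\end{equation}
At $\zeta=\pm1$ the exponents are $0,0,1,1$. The regular solutions are the
Frobenius series with given $u$ and $u_\zeta$, and they depend analytically on
$\eta$. Let $D_n(\eta)$ be the Wronskian at $\zeta=0$ of the two such solutions
from each end. It is analytic on $(-1,1)$, and it vanishes exactly when the
kernel is nontrivial. It remains to show that $D_n(0)\ne0$.

At $\eta=0$, Eq.~(\ref{master}) is a polynomial in the Legendre operator. On the
Legendre polynomial of degree $i$, with $\Lambda=i(i+1)$, it acts as $k$ times
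\begin{equation}
k\Lambda(\Lambda-L-2)-L(\Lambda-L+2).
\end{equation}
Here $\Lambda$ and $L\ge6$ are even, and $k<0$. The expression is negative for
$\Lambda\ge L+2$ and positive for $\Lambda\le L-2$. For $\Lambda=L$ it equals
$-2(1+k)L\neq0$. All Legendre coefficients of a regular solution therefore
vanish, and $D_n(0)\neq0$.
\end{proof}

Let $\mathcal E_d$ be the union of the zeros of the $D_n$ in $(0,1)$.
Lemma~\ref{low} gives no bound that is uniform in $n$. The constants $c_n$
provide one.

\begin{lemma}\label{high}
If $\Omega_0'(r_c)\ne0$, there is an $n_0\ge4$ such that all blocks $n\ge n_0$,
with the unknown $c_n$ and the condition $\psi_n(r_+)=0$, have uniformly bounded
inverses.
\end{lemma}

\begin{proof}
Adding one unknown and one condition keeps the index zero, so an a priori
estimate suffices. If it fails, there is a sequence $n\to\infty$ of block
vectors of norm one whose images $Z$ tend to zero.

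Choose a point $r_n$ at which one of the finitely many weighted expressions in
the norm is bounded away from zero. The norm of $j$ is comparable to
$X^ne^{-n\sigma(r_c)}|c_n|$, so if that expression belongs to $j$ we may take
$r_n=r_c$. Multiply each vector by $n^4X^ne^{-n\sigma(r_n)}$. Then
\begin{equation}\label{growth}
|\nu|+|s|+|\psi|+|\varpi|\le Ce^{n[\sigma(r)-\sigma(r_n)]},
\end{equation}
with the corresponding bounds on derivatives. After passing to a subsequence,
one of two cases occurs. In each we obtain a nonzero limit and then show that it
vanishes.

\emph{Case 1: $n^2|r_n-r_h|\to\infty$ for both horizons.} Use the variable
$\tau=\pm n\int_{r_n}^r dr/(r\sqrt{|F|})$, oriented so that $\sigma$ increases.
For bounded $\tau$ we have $F/F(r_n)\to1$ and $b_n\to\infty$, and the norms
become ordinary norms in $\tau$. Relative to the leading terms, all others in
(\ref{B0})--(\ref{B3}) are $O(1/b_n)$. The terms containing $j$ tend to zero,
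since $\varphi(z)$ decays faster than any $e^{-C\sqrt z}$. A subsequence
converges locally by the Arzel\`a--Ascoli theorem, and the equations give
convergence of the highest derivatives. The limit is thus nonzero. With
$\iota=\operatorname{sign}F$, it satisfies
\begin{equation}\label{lim1}
s=0,\qquad \iota\,\varpi_{\tau\tau}=\varpi,\qquad
\iota\,(\nu+\psi)_{\tau\tau}=k(\nu+\psi),\qquad \iota\,\psi_{\tau\tau}=-\nu .
\end{equation}

If $\iota=1$, the limit is defined on $\mathbb R$ and is $O(e^{\tau/2})$. The
function $\nu+\psi$ oscillates and tends to zero as $\tau\to-\infty$, so it
vanishes. Then $\varpi$ and $\psi$ are combinations of $e^{\pm\tau}$, which the
bound excludes. If $\iota=-1$, the limit is $O(e^{\beta\tau})$ as
$\tau\to-\infty$. Every exponent of (\ref{lim1}) has real part at most
$\sqrt{|k|}<\beta$, so the limit vanishes again.

\emph{Case 2: $n^2|r_n-r_h|$ is bounded for one horizon.} Use
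$z=n^2(r-r_h)/[r_h^2F'(r_h)]$, which is positive between the horizons, and
denote $d/dz$ by a dot. For bounded $z$ the norms become ordinary norms in $z$.
Evaluate $\vartheta$ and $\alpha=r^2\omega_0'/F'$ at $r_h$. The function
$F'(r_h)^2j/n^4$ tends to $\hat\jmath=\hat c\,\varphi(z)$, where $\hat c=0$ if
$r_h=r_+$. The limit equations are
\begin{gather}
z\ddot\varpi-\varpi+z\hat\jmath=0,\qquad
s=\alpha\dot\varpi+\vartheta z\hat\jmath,\qquad
2z\ddot\psi+m=\vartheta z\hat\jmath,\nonumber\\
z(\ddot\nu+\ddot\psi)+2\dot\nu+(1+k)\dot\psi-\tfrac12\dot s-k(\nu+\psi)
+\tfrac12(1-k)\alpha\dot\varpi=0 .\label{lim2}
\end{gather}

The convergence again holds in the full local norm. By compactness, $\varpi$
converges in $C^{l+1}$, so $\varpi/z$ converges in $C^l$. Then (\ref{B0}) gives
convergence of $\varpi$ in $C^{l+2}$, and (\ref{B2}) gives that of $s$ in
$C^{l+1}$. By compactness $\psi$, $\dot\psi$, $\nu$ and $z\dot\nu$ converge in
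$C^l$. Equation (\ref{volterra}) then gives convergence of $\dot\nu$,
$z\ddot\nu$ and $m/z$ in $C^l$, and (\ref{B1}) gives that of $\ddot\psi$. So the
limit is nonzero. By (\ref{growth}), as $z\to+\infty$ it is $O(e^{\sqrt z})$ if
$r_h=r_+$. If $r_h=r_c$, it is $O(e^{-\sqrt z})$, together with its derivatives.

Define
\[
\chi=\nu+\psi-\dot\psi+\tfrac12\alpha\dot\varpi,\qquad
\Gamma=z(\dot\nu+\dot\psi)+\tfrac12m+\tfrac12\alpha\varpi .
\]
Equations (\ref{lim2}) give $\dot\Gamma=k\chi$ and
$z\dot\chi=\Gamma-\frac12(\alpha+\vartheta)z\hat\jmath$. By (\ref{law}),
$\alpha+\vartheta=r^2\Omega_0'/F'$ on the horizon. Therefore
\begin{equation}\label{chi}
\frac{d}{dz}(z\dot\chi)-k\chi
=-\frac{r_h^2\Omega_0'(r_h)}{2F'(r_h)}\,\frac{d}{dz}(z\hat\jmath).
\end{equation}
The regular solution of the homogeneous equation is
$Y=J_0(2\sqrt{|k|z})=\sum_i(kz)^i/(i!)^2$.

If $r_h=r_c$, multiply (\ref{chi}) by $Y$ and integrate over $z>0$. The left
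side gives zero because $\chi$ decays. On the right,
\begin{equation}
\int_0^\infty ze^{-z}\dot Y\,dz=\sum_{i\ge1}\frac{k^i}{(i-1)!}=ke^{k}\neq0 .
\end{equation}
Since $\Omega_0'(r_c)\ne0$, this forces $\hat c=0$.

So $\hat\jmath=0$ at either horizon. Then $\varpi$ is a multiple of
$\sqrt zI_1(2\sqrt z)$, which grows too fast, and hence $\varpi=s=0$. Now
$\nu=-z\ddot\psi$ and $\psi-\frac{d}{dz}(z\dot\psi)=\chi=\chi_0Y$ for a constant
$\chi_0$. It follows that, for all real $z$,
\[
\psi=\frac{\chi_0}{1-k}\,Y+C_0\,I_0(2\sqrt z).
\]
The growth bound gives $C_0=0$. At $r_c$ the exponential decay gives $\chi_0=0$.
At $r_+$ the condition $\psi(0)=0$ does the same. The limit vanishes, which is a
contradiction.
\end{proof}

Let $\eta\notin\mathcal E_d$. By the two lemmas, $\mathcal L_{\rm d}$ has a
bounded inverse. Fix $X$ so large that
$\|\mathcal L_{\rm d}^{-1}\mathcal L_-\|<1$. Then
$\mathcal L:\mathcal Y\to\mathcal Z$ is an isomorphism.

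The source $\Phi(0,0)$ lies in blocks $0$ and $2$, and its component $\Phi_0$
vanishes. So $y_*=-\mathcal L^{-1}\Phi(0,0)$ lies in the same blocks and has
$\varpi=j=0$. By (\ref{Phi0}), $\Phi(0,y_*)=0$ and
$D_y\Phi(0,y_*)=\mathcal L$. The analytic implicit function theorem now gives a
solution $y(a^2)$ of $\Phi=0$ for small $a$, with $y(0)=y_*$.

\subsection{Energy conditions and horizons}

We return to the unscaled metric functions. They are analytic in $x$, so
(\ref{metric}) is regular on the axis. By (\ref{bc}), $m$ and $\omega$ take
constant values $m_h$ and $\Omega_h=a\omega_0(r_h)$ on each horizon. Put
$\tilde\phi=\phi-\Omega_ht$. Then
\begin{align*}
-Fe^{2\nu}dt^2+\frac{e^{2\lambda}}{F}dr^2
&=e^{2\nu}\Big[-Fdt^2+\frac{e^{-2m_h}}{F}dr^2\Big]
+e^{2\nu}\,\frac{e^{-2m}-e^{-2m_h}}{F}\,dr^2,\\
d\phi-\omega\,dt&=d\tilde\phi-\frac{\omega-\Omega_h}{F}\,F\,dt .
\end{align*}
The square bracket and the forms $F\,dt$ and $dr$ are smooth in the Kruskal
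coordinates of that bracket. The remaining coefficients are $C^l$. The metric is
therefore $C^l$ across $r=r_h$, which is a bifurcate Killing horizon of
$\partial_t+\Omega_h\partial_\phi$ with surface gravity $e^{m_h}|F'(r_h)|/2$.

The identity $(G+\mu)(G-k\mu)=0$ for the mixed Einstein tensor extends to the
horizons and the axis by continuity, and $\mu=\mu_0+O(a^2)>0$. The two
eigenplanes are orthogonal and complementary, so their signatures are constant.
Between the horizons, the eigenplane of $-\mu$ is close to the $(t,r)$ plane and
is timelike. Hence (\ref{field}) holds everywhere, which completes the proof of
Theorem~\ref{t1}.

Between the horizons we may take $U\propto\partial_t+\Omega\partial_\phi$. The
component $G_{03}$ gives
\begin{equation}
\Omega=\omega+\frac{F\mathcal J}{2(1+k)\mu_0r^4}\,[1+O(a^2)]=a\Omega_0+O(a^3).
\end{equation}
If $8\pi+\gamma(3-w)>0$, then $\rho>0$. For $-1<w<-1/3$ the rotating fluid then
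obeys the dominant energy condition everywhere, exactly as the seed does.

For the law (\ref{NJlaw}) the exceptional set can be reduced. The proof of
Lemma~\ref{high} is unchanged if the seed varies in a compact family along the
sequence. Thus $n_0$ is locally bounded in $\eta$, and only the zeros of $D_n$
with $n<n_0$ matter. Only finitely many values of $\eta$ need to be excluded in
any compact subinterval of $(0,1)$.

\section{Komar Angular Momentum}\label{s4}

The Komar angular momentum \cite{Komar} of a sphere of constant $t$ and $r$ is
\begin{equation}
J(r)=-\frac18\int_{-1}^1qS^2e^{-s}\omega'\,dx
=-\frac a6\,r^4\omega_0'+O(a^3).
\end{equation}
For the law (\ref{NJlaw}) this gives
\begin{equation}
J(r)=a\left[M-\frac{(d+2)K}{6\,r^{d-1}}\right]+O(a^3),\qquad
J(r_+)=\frac{ar_+}{6}\left[3-r_+^2\mu_0(r_+)\right]+O(a^3).
\end{equation}
The first expression agrees with the slow-rotation limit of Ref.~\cite{GIM}.
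Since $(rF)'=1-r^2\mu_0$ is positive at $r_+$, we have $J(r_+)\neq0$ for small
$a\ne0$. The black hole itself therefore carries angular momentum. The two
horizons have the different angular velocities $a/r_+^2$ and $a/r_c^2$, so the
rotation cannot be removed by passing to a rotating frame.

\section{Structure of the Rotating Spacetime: Differential Rotation}\label{s5}

The construction used the shear $\Omega_0'(r_c)\ne0$. A Kiselev fluid is often
interpreted as a fluid of strings \cite{Letelier}, in which case the planes
spanned by $U$ and $N$ are tangent to worldsheets. This excludes shear along the
strings, and we now show that it excludes rotation altogether. The proof
combines the analogue of Ferraro's isorotation law \cite{Ferraro} with the
classical staticity argument \cite{Carter}. It needs no smallness assumption.

\begin{theorem}\label{t2}
Consider a smooth, stationary, axisymmetric and circular solution of
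(\ref{field}) in which $(1+k)\mu$ is nowhere zero. Suppose that the orbit space
of its stationary region is a rectangle bounded by two axis segments and by the
bifurcation spheres of two nondegenerate Killing horizons. If the planes spanned
by $U$ and $N$ are tangent to surfaces, then this region is static.
\end{theorem}

\begin{proof}
By circularity, $G^\mu{}_\nu$ preserves the Killing plane and the meridional
plane. On a bifurcation sphere, boost invariance makes the normal plane the
timelike eigenplane. On the axis, rotation invariance makes the plane normal to
the axis the spacelike eigenplane. By continuity we may take
$U\propto\partial_t+\Omega\partial_\phi$ and $N$ meridional throughout. Then $N$
has no zero on the rectangle, is tangent to the axes, and is normal to the
horizons. Following it along an axis shows that it enters through one horizon
and leaves through the other.

A closed integral curve of $N$ would enclose a zero. By the
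Poincar\'e--Bendixson theorem, every integral curve therefore joins the two
horizons. Since
$[\partial_t+\Omega\partial_\phi,N]=-N(\Omega)\partial_\phi$, the hypothesis
says that $\Omega$ is constant on these curves. Since $U$ is timelike, $\Omega$
tends to $\Omega_h$ at each horizon. So $\Omega$ is constant, and
$\xi=\partial_t+\Omega\partial_\phi$ is a timelike Killing vector that generates
both horizons.

In corotating coordinates the metric is
$-V(dt+\mathcal A\,d\phi)^2+W^2d\phi^2/V$ plus the meridional metric. Because
$\xi$ is an eigenvector of the Ricci tensor,
\begin{equation}
\nabla\cdot\left(V^2W^{-1}\nabla\mathcal A\right)=0
\end{equation}
on the rectangle. Multiply by $\mathcal A$ and integrate. At distance $\ell$
from an axis, $\mathcal A=O(\ell^2)$ and $W\sim\ell$. At distance $\ell$ from a
horizon, $\mathcal A$ is smooth and $V^2/W=O(\ell^3)$. The boundary terms vanish,
so $\nabla\mathcal A=0$. As $\mathcal A$ vanishes on the axis, it vanishes
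everywhere, and $\xi$ is hypersurface orthogonal.
\end{proof}

\section{Conclusion}\label{s6}

The Newman--Janis metric of Ref.~\cite{GIM} fails the $f(R,T)$ equations for a
Kiselev fluid at second order in the spin. For $d<0$, $d\neq-2$, we have
replaced it by exact solutions that agree with it to first order. They keep the
equation of state at every point and are regular through the event horizon and
the cosmological horizon. Setting $\gamma=0$ gives rotating black holes in
Kiselev quintessence and phantom matter in general relativity. The equation of
state does not fix the rotation law, and every first-order law with
$\Omega_0'(r_c)\ne0$ is realized. By contrast, a circular solution whose fluid
forms string worldsheets cannot rotate between two horizons. Shadows or spectra
computed beyond first order in the spin therefore require a rotation law as well
as $w$ and $\gamma$.

The solutions are convergent series and not closed formulas. The allowed range
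of $a$ is not explicit, and it depends on the seed, the rotation law, the
interval $I$ and the differentiability class $l$. We have not treated the
exceptional ratios in $\mathcal E_d$, rapid or extremal rotation, seeds with
$d\ge0$ or $K>0$, or dynamical stability.

\end{document}
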